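# Twins in ordered hypergraph matchings: random matchings are not extremal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t^{(r)}(n)$ be the largest size of twins guaranteed in every ordered $r$-matching with $n$ edges. Dudek, Grytczuk and Ruciński proved that the largest twins in a random matching have size $\Theta(n^{2/(r+1)})$, and conjectured that $t^{(r)}(n)$ has the same order. We disprove this conjecture, by a power of $n$, for all large $r$. We raise the exponent in their lower bound from $\frac{3}{5(2^{r-1}-1)}$ to $\frac3{3r-1}$. We also determine the constant in their theorem on random matchings up to a factor that tends to $1$ as $r\to\infty$.

## 1. Introduction

An *ordered $r$-matching* of size $n$ consists of $n$ disjoint $r$-subsets, called edges, of a linearly ordered set. *Twins* of size $k$ are two disjoint order-isomorphic sub-matchings with $k$ edges each. Let $t(\mathcal M)$ be the largest size of twins in $\mathcal M$, and let $t^{(r)}(n)$ be its minimum over all ordered $r$-matchings of size $n$. Write $\mathbb{RM}^{(r)}_n$ for the uniformly random such matching.

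**Previous results.** The main theorem of Dudek, Grytczuk and Ruciński [5] says that asymptotically almost surely (a.a.s.)
$$t(\mathbb{RM}^{(r)}_n)=\Theta\big(n^{2/(r+1)}\big).$$
Their proof gives the lower constant $r^{-(1+o(1))r}$ and any upper constant greater than $e$. For arbitrary matchings they obtain
$$\Omega\Big(n^{\frac{3}{5(2^{r-1}-1)}}\Big)\le t^{(r)}(n)\le O\big(n^{2/(r+1)}\big).\tag{1}$$
The case $r=2$ is from [6] and rests on the Bukh–Rudenko bound for twins in permutations [3]. To my knowledge, these are the best previous bounds.

Conjecture 4.1 of [5] states that $t^{(r)}(n)=\Theta(n^{2/(r+1)})$ for every $r\ge2$. The authors add that even a lower bound with exponent inverse polynomial in $r$ seems a challenge.

**New results.** We improve both sides of (1) and sharpen the theorem on random matchings.

**Theorem 1.** For every $r\ge2$, $\;t^{(r)}(n)=\Omega\big(n^{3/(3r-1)}\big)$.

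**Theorem 2.** There is $r_0$ such that for every $r\ge r_0$ there is $\varepsilon_r>0$ with
$$t^{(r)}(n)=O\big(n^{2/(r+1)-\varepsilon_r}\big).$$
In particular, Conjecture 4.1 of [5] is false.

**Theorem 3.** For every fixed $r\ge12$, a.a.s.
$$(n^2/100)^{1/(r+1)}\le t(\mathbb{RM}^{(r)}_n)\le (8\sqrt r\,n^2)^{1/(r+1)}.$$
Thus a.a.s. $t(\mathbb{RM}^{(r)}_n)=\big(1+O(\tfrac{\log r}{r})\big)n^{2/(r+1)}$.

Theorem 1 improves (1) for every $r\ge3$ and determines the exponent within a factor of $2$. For $r=3,4,5$, the exponents $\frac15,\frac3{35},\frac1{25}$ become $\frac38,\frac3{11},\frac3{14}$. For $r=2$ it recovers the known exponent $\frac35$. Our $r_0$ is very large, and the conjecture remains open for small $r$.

Sections 2 and 3 prove Theorems 1 and 3. Sections 4 and 5 prove Theorem 2. The three proofs are independent and use separate notation.

## 2. Proof of Theorem 1

Following Bukh and Rudenko [3], we use a lemma of Beame and Huynh-Ngoc [2, Lemma 5.9]: *among any three linear orders of an $m$-set, some two have a common subsequence of length at least $m^{1/3}$.*

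By deleting edges, at the cost of a constant factor, assume that $n=2^{r+5}r^2L^{3r-1}$ with $L$ a power of two. Put $N=L^3$. We find twins of size $\Omega(N)$.

Divide the vertices into $N$ equal intervals, called *cells*. Each cell meets at most $rn/N$ edges. Group the cells into $L^2$ *zones* of $L$ consecutive cells. Repeatedly halving the zones gives *blocks* consisting of $z=L,L/2,\dots,1$ cells. Call an edge *short* if its last two vertices lie in the same zone.

**Case 1: at least $n/2$ edges are short.** The *type* of an edge is the sequence of cells containing its vertices. Short edges have at most $N^{r-1}L\le n/4$ types.

Take a maximal family of pairs of edges of equal type such that different pairs meet disjoint sets of cells. These pairs form twins. If there are $t$ pairs, their cells meet at most $r^2tn/N$ edges, and all other edges have distinct types. Hence $n/2\le r^2tn/N+n/4$, so $t\ge N/(4r^2)$.

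**Case 2: at least $n/2$ edges are not short.** Colour the zones red or blue at random. For some colouring there is a set $\mathcal E$ of at least $2^{-r-1}n$ edges whose last vertex is red and whose other vertices are blue. The *head* of an edge is the sequence of cells containing its first $r-1$ vertices.

*Claim.* Let $\mathcal F\subseteq\mathcal E$ have more than $8r^2L^{3r-1}$ edges. Then there are a block $Z$, consisting of $z$ cells say, and $z^3$ triples of edges of $\mathcal F$ such that:

- all these edges end in $Z$;
- the three edges of each triple have the same head;
- heads of different triples share no cell.

*Proof.* Suppose not. For each block $Z$ take a maximal family of such triples, and let $S_Z$ be the set of cells in their heads. Then $|S_Z|\le rz^3$, and $S_Z=\emptyset$ when $z=1$. By maximality, each head avoiding $S_Z$ belongs to at most two edges of $\mathcal F$ ending in $Z$.

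Assign each edge to the largest block $Z$ that contains its last vertex and for which its head avoids $S_Z$. A zone receives at most $2N^{r-1}$ edges. If an edge is assigned to a block with $z<L$, its head meets $S_{Z'}$ for the parent block $Z'$. Such a block therefore receives at most $16r^2z^3N^{r-2}$ edges. Summing over powers of two $z$,
$$|\mathcal F|\le 2L^2N^{r-1}+\sum_{z<L}\frac Nz\,16r^2z^3N^{r-2}\le 8r^2L^{3r-1},$$
a contradiction. ∎

Start with $\mathcal F=\mathcal E$ and apply the claim with $z$ as large as possible. Number the edges of each triple $1,2,3$. Each number defines an order on the triples, by last vertices. Two of these orders have a common subsequence of length $z$, which gives $z$ pairs of edges. Delete from $\mathcal F$ all edges meeting $Z$ or a head cell of these pairs, and repeat.

After $t$ pairs have been chosen, at most $r^2tn/N$ edges have been deleted. Since $8r^2L^{3r-1}=2^{-r-2}n$, the process continues until $t\ge N/(2^{r+2}r^2)$.

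The chosen values of $z$ never increase, so the chosen blocks are disjoint. They are red, whereas head cells are blue, and different pairs have disjoint head cells. Comparisons between last vertices from the same round agree by construction. All other comparisons between vertices of different pairs are decided by disjoint intervals. So the pairs form twins. ∎

## 3. Proof of Theorem 3

Generate $\mathbb{RM}_n^{(r)}$ by giving each of $n$ labelled edges $r$ independent uniform points of $[0,1]$. The isomorphism type of any $k$ edges is uniform among
$$\alpha_k=\frac{(rk)!}{k!\,r!^k}$$
possibilities. Since $r!\le e\sqrt r(r/e)^r$, the expected number of twins of size $k$ is at most
$$\binom nk^2\big/\alpha_k\le\big(e^2\sqrt r\,n^2/k^{r+1}\big)^k.$$
As $e^2<8$, the upper bound follows.

For the lower bound put $m=\lfloor n/2\rfloor$ and $k=\lceil(n^2/100)^{1/(r+1)}\rceil$. Let $X$ count isomorphic pairs consisting of a $k$-subset of the first $m$ labelled edges and a $k$-subset of the next $m$.

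Let $p_j$ be the joint law of the types of two $k$-sets sharing $j$ edges. Let $h_j\le\binom kj(k/m)^j$ be the probability that two independent uniform $k$-subsets of $[m]$ share exactly $j$ elements. The two halves are independent, so
$$\frac{\sqrt{\mathbb EX^2}}{\mathbb EX}=\alpha_k\Big\|\sum_jh_jp_j\Big\|_2\le\sum_{j=0}^kh_j\alpha_k\|p_j\|_2.\tag{2}$$
The term $j=0$ is at most $1$. By Chebyshev's inequality, it suffices to show that the other terms sum to $o(1)$.

Fix $j\ge1$ and put $K=rk$, $J=rj$, $L=K-J$. Let $\tilde p$ be the joint law of the two orderings of $K$ *labelled* points. A pair of types corresponds to $(K!/\alpha_k)^2$ pairs of orderings. At most a fraction $1/(j!\,r!^j)$ of these agree on the shared points, because distinct relabellings of the shared edges and their points in the second ordering induce distinct orders on them. By Cauchy–Schwarz,
$$\alpha_k^2\|p_j\|_2^2\le\frac{K!^2}{j!\,r!^j}\|\tilde p\|_2^2.$$

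We compute the last norm as in Pinsky [8]. Suppose two orderings agree on the shared points and have $l_i$ and $l'_i$ private points in the $i$th gap, for $0\le i\le J$. Their joint probability is $\prod_i\binom{l_i+l_i'}{l_i}/(K+L)!$. There are $J!\,L!^2$ pairs with given gap sizes. Hence
$$\alpha_k^2\|p_j\|_2^2\le\alpha_j\,A\binom{K+L}{K}^{-2},\qquad A=\sum_{\sum l_i=\sum l_i'=L}\ \prod_{i=0}^J\binom{l_i+l'_i}{l_i}^2.$$

Since $\sum_l\binom vl^2=\binom{2v}v$, we have $A\le x^{-2L}(1-4x)^{-(J+1)/2}$ for $0<x<1/4$. For $L>0$, take $x=L/(K+3L)$ and use
$$\binom{K+L}K\ge\frac{(K+L)^{K+L}}{(2K+1)K^KL^L}.$$
This gives
$$A\binom{K+L}K^{-2}\le O(k^{5/2})\,(K/J)^{J/2}e^{Kg(L/K)},$$
where
$$g(\beta)=\tfrac{1+3\beta}2\log(1+3\beta)-2(1+\beta)\log(1+\beta).$$
The bound also holds for $L=0$, when $A=1$. We have $g(0)=g(1)=0$, and $g''(\beta)=\frac{5-3\beta}{2(1+3\beta)(1+\beta)}>0$ on $[0,1]$. So $g\le0$ there.

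Finally $\alpha_j\le(ej^{r-1})^j$, so the square of the $j$th term in (2) is at most
$$O(k^{5/2})\left[\frac{e^3k^{r+1}}{m^2}\Big(\frac jk\Big)^{r/2-3}\right]^j.$$
Here $e^3k^{r+1}/m^2\to e^3/25<0.81$ and $r/2-3\ge3$. The $j$th term is therefore $O(k^{-1/4}j^{3/2}0.9^j)$, and the sum over $j\ge1$ is $o(1)$. ∎

## 4. Tools for Theorem 2

From now on $M\to\infty$ is the main parameter and $k\le2M^{6/5}$. We write $A\lesssim B$ if $A\le(\log M)^{C}B$ for a constant $C$ depending only on $r$. Logarithms are natural. The symbols $H$ and $I$ denote entropy and mutual information. The *entropy of a sequence* is the entropy of a uniformly chosen term.

If $H$ is the entropy of a sequence of $\ell$ independent uniform samples from a set of size $v\le\ell$, then
$$\mathbb E e^{-\ell H}\le(4/v)^\ell.\tag{3}$$
Indeed, there are at most $4^\ell$ frequency vectors, and one with entropy $H$ is realised by at most $e^{\ell H}$ sequences.

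A *chain* is a family of pairs $(x,x')$, taken from two linearly ordered sets, containing no two pairs $(x,x')$, $(y,y')$ with $x<y$ and $x'>y'$. **Ties are allowed.** A chain in $[N]^2$, viewed as a set, lies on a monotone lattice path. It therefore has fewer than $2N$ elements, and there are at most $16^N$ such sets. It also splits into one part with distinct first entries and one part with distinct second entries.

**Lemma 4.** Let $(x_t,x_t')_{t\le k}$ be a chain, and let $(X,X')$ be a uniformly chosen term. Break ties uniformly at random, independently on the two sides. The result is a chain with probability
$$k^{-k}\exp\big(kI(X;X')+\vartheta k\big)\quad\text{for some }\vartheta\in[-1,2].$$

*Proof.* Let $k_{xx'}$, $k_x$, $k'_{x'}$ be the joint and marginal multiplicities. The probability is exactly $\prod k_{xx'}!\big/\big(\prod k_x!\prod k'_{x'}!\big)$. Apply $(h/e)^h\le h!\le h^h$. ∎

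### Orders with short common subsequences

Write $\operatorname{LCS}$ for the length of a longest common subsequence. The next lemma randomises the quadratic construction of Bukh and Zhou [4], which builds on [1]. In passing, it shows that their conjectured bound $\mathbb E\operatorname{LCS}\ge\sqrt q$ for two i.i.d. orders of $[q]$ fails.

**Lemma 5.** For every large $q$ there is a distribution $\mathcal D_q$ on linear orders of $[q]$ such that every $\sigma$ in its support satisfies
$$\mathbb E_{\sigma'\sim\mathcal D_q}\operatorname{LCS}(\sigma,\sigma')^2\le q^{6/7}.$$

*Proof.* Take a prime $p$ with $q\le p^3\le8q$, and put $b=\lceil\sqrt p\rceil$. We order the polynomials of degree at most two over $\mathbb F_p$ and then restrict to a fixed set of $q$ of them. Choose $i\in\mathbb F_p$ uniformly. Sort first by $f(i)$, using a uniformly random order of $\mathbb F_p$. Sort next by $\lfloor f'(i)/b\rfloor$, where the derivative is read as an integer in $[0,p)$. Break the remaining ties uniformly.

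Fix $\sigma$ with parameter $i$, and let $j$ be the parameter of $\sigma'$. On a set of size at most $v$, a fixed order and a uniform order have LCS at most $3\sqrt v$, except with probability $e^{-\Omega(\sqrt v)}$. This follows from the union bound $\binom vh/h!$ for length $h$. We apply it to polynomially many sets, always with $v\ge b$, so the exceptions contribute $o(1)$ to the expectation.

Suppose $j\ne i$. A common subsequence meets fewer than $2p$ values of $(f(i),f(j))$. The polynomials with one such value have the form $f_0+c(x-i)(x-j)$. Their values $f'(i)$ are distinct, and $f'(i)+f'(j)$ is constant modulo $p$. Thus $\lfloor f'(i)/b\rfloor+\lfloor f'(j)/b\rfloor$ takes at most four values on them. Both summands are nondecreasing along this part of the common subsequence, so the pair of summands takes at most four values. Each value corresponds to at most $b$ polynomials. Hence $\operatorname{LCS}\le24p\sqrt b=O(p^{5/4})$.

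Suppose $j=i$, which has probability $1/p$. A common subsequence meets at most $3\sqrt p$ values of $f(i)$. Each gives at most $b$ tie classes, of size at most $bp$. Hence $\operatorname{LCS}=O(p^{7/4})$.

The second moment is therefore $O(p^{5/2})=O(q^{5/6})$. ∎

**Lemma 6.** Let $\sigma_1,\dots,\sigma_M$ be i.i.d. with finite support. Let $f$ be a symmetric function with integer values in $[0,\sqrt M]$. Suppose $\theta\ge1$ and $\mathbb Ef(\sigma,\sigma_1)^2\le\theta^2$ for every $\sigma$ in the support. Then, with probability $1-e^{-\Omega(\sqrt M)}$, every chain $\Gamma\subseteq[M]^2$ avoiding the diagonal satisfies
$$\sum_{(u,u')\in\Gamma}f(\sigma_u,\sigma_{u'})\lesssim M\theta.$$

*Proof.* Splitting $\Gamma$ into four parts, we may assume that $u-u'$ has constant sign and that the entries on one side are distinct. Expose the $\sigma_u$ in increasing or decreasing order, so that in each pair the entry on that side is exposed second. By Markov's inequality, $h$ given pairs all have $f\ge\lambda$ with probability at most $(\theta/\lambda)^{2h}$.

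Such a chain has at most $M$ elements, and there are at most $\binom{M+h}h^2\le(2eM/h)^{2h}$ chains of size $h\le M$. So with the stated probability, for every integer $1\le\lambda\le\sqrt M$, each such chain has at most $4eM\theta/\lambda$ pairs with $f\ge\lambda$. Sum over $\lambda$. ∎

### The cost of one order

Fix orders $\sigma_1,\dots,\sigma_M$ on a finite alphabet $\mathcal C$. Order $[M]\times\mathcal C$ by comparing $u$ first and then comparing symbols by $\sigma_u$.

Given symbol pairs $\mathbf c=(c_t,c_t')_{t\le k}$, choose all $u_t,u_t'\in[M]$ independently and uniformly. Form the pairs $((u_t,c_t),(u'_t,c'_t))$ and break ties at random. Define $G=G(\mathbf c)$ by
$$\mathbb P(\text{the result is a chain})=(G/k)^k.$$
Define $G^*\le G$ in the same way, adding to the event the requirement that $u_t\ne u_t'$ for all $t$.

**Lemma 7.**

(a) If the $c'_t$ take at most $v$ values, then $G\le ev$.

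(b) Let $M|\mathcal C|\le k$, and let $H$ be the entropy of $\mathbf c$. Suppose every chain of pairs $((u,c),(u',c'))$, with each $(c,c')$ occurring in $\mathbf c$, has at most $\Lambda M$ distinct elements. Then $G\lesssim\Lambda^2e^{-H}$. For the same bound on $G^*$, it suffices to consider chains with $u\ne u'$ throughout.

(c) Let $M\ell\le k$, and let $\mathbf c$ consist of $\ell$ pairs, each repeated $k/\ell$ times. Suppose their first entries are fixed and their $\ell$ second entries are independent and uniform in $\mathcal C$. Then $(\mathbb EG^\ell)^{1/\ell}\lesssim1$.

*Proof.* (a) If the $c'_t$ were independent and uniform among these values, the probability of a chain would be $1/k!$. The given sequence would occur with probability at least $v^{-k}$. So $(G/k)^k\le v^k/k!$.

(b) There are at most $16^k$ choices for the set $\Gamma$ of pairs occurring before tie-breaking. Let $N(c,c')$ count its elements with symbols $(c,c')$. By Jensen's inequality, the probability that all $k$ pairs land in $\Gamma$ is
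$$\prod_t\frac{N(c_t,c'_t)}{M^2}\le\Big(\frac{|\Gamma|e^{-H}}{M^2}\Big)^k.$$
By Lemma 4, tie-breaking then succeeds with probability at most $(e^2|\Gamma|/k)^k$.

(c) Index the given pairs by $[\ell]$. Call a nonempty set $B\subseteq[\ell]$ *monotone* if its pairs form a chain for some $(\sigma_u,\sigma_{u'})$. Let $I_B$ be the mutual information between the two symbols of a uniform element of $B$. Put $v(B)=|B|e^{I_B}\in[1,|B|^2]$ if $B$ is monotone, and $v(B)=0$ otherwise.

Partition $[\ell]$ by repeatedly removing a set of largest value among the remaining indices. Let $v_i$ be the value of the part containing $i$. Considering the first part that meets $B$ shows that
$$v(B)\le\max_{i\in B}v_i\quad\text{for every }B.\tag{4}$$

Consider an outcome of the $u_t,u_t'$ that gives a chain before tie-breaking. For a uniform $t$, let $U=(u_t,u_t')$, let $i\in[\ell]$ be the index of the $t$th pair, and let $(c,c')$ be its symbols. Then $i$ is uniform and $H(U)\le\log 2M$. Given $U$, the index $i$ lies in a monotone set.

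Expand the multiplicities of the values of $(U,i)$ in binary, and group the indices by $\lfloor\log_2v_i\rfloor$. This expresses each conditional law of $i$ as a mixture of $O(\log^2M)$ uniform laws on monotone sets, on each of which $v_i$ varies by a factor of at most $2$. Conditioning on the mixture component changes entropy and mutual information by $O(\log\log M)$. So (4) gives
$$H(i\mid U)+I(c;c'\mid U)\le\frac1\ell\sum_{i=1}^\ell\log v_i+O(\log\log M).$$

There are at most $16^M\binom{k+2M\ell}{k}=e^{O(k)}$ possible joint laws of $(U,i)$. Each arises with probability at most $M^{-2k}e^{kH(U\mid i)}$, and
$$H(U\mid i)=H(U)+H(i\mid U)-\log\ell.$$
The mutual information in Lemma 4 is at most $H(U)+I(c;c'\mid U)$. Combining these estimates,
$$G\lesssim\frac1\ell\Big(\prod_iv_i\Big)^{1/\ell}.\tag{5}$$

Now average over the second symbols. Fix $B$ of size $b$ and fix $(u,u')$. After tie-breaking, the pairs of $B$ form a chain for $(\sigma_u,\sigma_{u'})$ with probability $1/b!$. The lower bound in Lemma 4, summed over $(u,u')$, and the bound $I_B\le\log b$ give
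$$\mathbb E\big[\mathbf 1_{B\text{ monotone}}\,e^{bI_B}\big]\le\min\{M^2e^{2b},\,b^b\}\le O(\log M)^b.$$
Thus $\mathbb E\,v(B)^b\le b!\,O(\log M)^b$. Values of disjoint sets are independent. Also, the sum of $\prod|B|!$ over all partitions of $[\ell]$ is at most $2^\ell\ell!$. Hence $\mathbb E\prod_iv_i\le\ell!\,O(\log M)^\ell$, and (5) completes the proof. ∎

### Orders that force agreement

Fix a large absolute integer $\kappa$, and put $Q=4^\kappa$ and $K=31\kappa$. We require that Lemma 5 holds for $q=Q$ and that
$$1152K^3\le2^{\kappa-1},\qquad(1+2Q^{-1/56})^{28}\le2^{1/4}.\tag{6}$$

For every $d\ge1$ there is a word $\lambda_1\dots\lambda_d$ over $1152K^3$ letters with two properties:

- equal letters are at distance at least $8K$;
- every common subsequence of $\lambda$ with itself that matches no position to itself has length at most $d/(4K)$.

To construct it, pair the position modulo $8K$ with an independent uniform letter from $[(12K)^2]$. For $h=\lceil d/(4K)\rceil$, the second property fails with probability at most $\binom dh^2(12K)^{-2h}<1$. This device comes from synchronization strings [7].

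Let $w$ be a word of length $d$ over $[Q]^{15}$. Using one fixed injection, encode each $(\lambda_h,w_h)$ as a vector $\xi_h(w)\in\{0,1\}^K$ with first entry $0$. This is possible by (6). For $i\le K$, let $<_{w,i}$ order the strings $y\in\{0,1\}^d$ lexicographically by
$$\big(y_h+\xi_h(w)_i\bmod 2\big)_{h\le d}.$$

**Lemma 8.** Let $w,w'$ agree in exactly $z$ positions. Let $Y\subseteq\{0,1\}^d\times\{0,1\}^d$ have distinct first entries and distinct second entries. If $Y$ is a chain for $(<_{w,i},<_{w',i})$ for every $i\le K$, then $|Y|\le2^{z+d/(2K)}$.

*Proof.* Let $\mu(g,g')$ be the LCS of $(\xi_h(w))_{h>g}$ and $(\xi_h(w'))_{h>g'}$. Then $\mu(0,0)\le z+d/(4K)$. It suffices to prove, by induction on $|Y|$, that if the first entries share their first $g$ bits and the second entries share their first $g'$ bits, then
$$|Y|\le F:=2^{\mu(g,g')+(2d-g-g')/(8K)}.$$

Assume $|Y|\ge2$ and take $g,g'$ maximal. Suppose two elements of $Y$ first differ at position $h$ on the first side and at position $h'$ on the second. Then $\xi_h(w)=\xi_{h'}(w')$, since both vectors record which of the $K$ orders disagree with the first order on these elements.

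List $Y$ in the first order. Its two extreme elements show that $\xi_{g+1}(w)=\xi_{g'+1}(w')$. Hence $\mu(g+1,g'+1)\le\mu(g,g')-1$.

Along the list, bit $g+1$ on the first side and bit $g'+1$ on the second side each switch once. If they switch at the same place, induction bounds each of the two parts by $F/2$.

Otherwise the switches cut $Y$ into consecutive nonempty parts $Y_1,Y_2,Y_3$. By symmetry, assume the first side switches after $Y_1$. The extreme elements of $Y_2\cup Y_3$ first differ at $g'+1$ on the second side. On the first side they therefore first differ at some $h>g+1$ with $\lambda_h=\lambda_{g+1}$. So the first entries of $Y_2\cup Y_3$ share $g+8K$ bits. Likewise the second entries of $Y_1\cup Y_2$ share $g'+8K$ bits. Induction bounds each of the three parts by $F/4$. ∎

## 5. Proof of Theorem 2

Writing $r$ linear orders of a point set one after another gives an ordered $r$-matching, whose edges are the $r$ copies of each point. Twins correspond to families of disjoint pairs of points that form a chain in every order. We call these *twin families*.

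For independent uniform orders, $k$ given pairs form a twin family with probability $k!^{-r}$. We reduce this by a factor $M^{\Omega(k)}$ for a suitable class of families, and show that every large twin family has a large subfamily in that class.

Each point will carry a word. The first $K$ orders penalise pairs whose words seldom agree, by Lemma 8. Fifteen further orders penalise pairs whose words often agree, by Lemma 5. The remaining ingredients handle pairs of points that share some of their data.

### 5.1 The construction

Let $r=K+s$, where $s$ is large enough that $s\ge2K+2$ and $\sum_{j=K+1}^s1/j\ge70K$. This defines $r_0$. For a small constant $\eta=\eta(r)>0$, put
$$m=\lceil M^\eta\rceil,\qquad d=\lfloor\eta\log m\rfloor,\qquad \varepsilon=\eta^2/20,\qquad n=\lfloor M^{3(r+1)/5+\varepsilon}\rfloor.$$
Let $\mathcal A_j=[Q]^d$ for $j\le15$. For $16\le j\le s$, let $\mathcal A_j=[q_j]$ with $q_j=\lfloor m^{1/(10j)}\rfloor$.

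List the sets $J\subseteq[s]$ with $2\le|J|<s$ as $J_1,\dots,J_\omega$, in nondecreasing order of size. For each $\nu$ choose $j(\nu)\in[s]\setminus J_\nu$. Define
$$B_1=(m2^d)^K\prod_j|\mathcal A_j|,\qquad b_\nu=B_\nu^{42},\qquad B_{\nu+1}=B_\nu b_\nu.$$
Choose $\eta$ so small that, for large $M$,
$$B_{\omega+1}\le M^{1/100},\qquad Q^{3rd}\le m^{1/100}.\tag{7}$$

For each of the alphabets $\mathcal A_j$ and $[b_\nu]$, attach an independent random order to every $u\in[M]$. On an alphabet $[q]$, use $\mathcal D_q$. On $[Q]^d$, use the lexicographic product of $d$ independent samples from $\mathcal D_Q$.

Fix an outcome in which all chains of distinct pairs $((u,c),(u',c'))$ with $u\ne u'$ satisfy the following.

- **(P1)** On $[q]$: if $c=c'$ throughout, the chain has size $\lesssim Mq^{3/7}$.
- **(P2)** On $[Q]^d$: if $c,c'$ always agree in at least $z$ positions, the chain has size $\lesssim M\binom dz2^zQ^{d-4z/7}$.

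Both hold with high probability. Property (P1) is Lemma 6 with $f=\operatorname{LCS}$.

For (P2), fix a set $Z$ of $z$ agreement positions and fix $(u,u')$. The other positions form at most $z+1$ gaps. Given the preceding letters on both sides, a gap of length $g$ takes fewer than $2Q^g$ pairs of values along the chain. A position in $Z$ takes at most as many values as the LCS of its two orders. So there are at most $2^{z+1}Q^{d-z}f$ elements, where $f$ is the product of these $z$ LCS values. Apply Lemma 6 with $\theta=Q^{3z/7}$, simultaneously for all $2^d\le M$ sets $Z$, and sum over $|Z|=z$.

Next take independent uniformly random orders $\pi_1,\dots,\pi_K$ of $[m]$, and independent uniformly random functions
$$\phi_j:[m]\to\mathcal A_j,\qquad\psi_\nu:[M]^{J_\nu}\to[b_\nu].$$
Regard $w(a)=(\phi_1(a),\dots,\phi_{15}(a))$ as a word of length $d$ over $[Q]^{15}$.

Give each of $n$ points independent uniform data
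$$(a,y,u_1,\dots,u_s)\in[m]\times\{0,1\}^d\times[M]^s,$$
and write $u_J=(u_j)_{j\in J}$. The $r$ orders are as follows.

- **Sign order $i$, for $i\le K$.** Compare $a$ by $\pi_i$, then $y$ by $<_{w(a),i}$.
- **Symbol order $j$, for $j\le s$.** Compare $u_j$, then $\phi_j(a)$, then the symbols $\psi_\nu(u_{J_\nu})$ with $j(\nu)=j$, in increasing order of $\nu$. Symbols are compared by the orders attached to $u_j$.

All remaining ties are broken independently and uniformly. Below, $k$ ranges over
$$M^{6/5}/\log^4M\le k\le2M^{6/5}.$$

### 5.2 Fixing the $\pi_i$ and $\phi_j$

We consider two kinds of sets $E\subseteq[m]^2$:

- a *diagonal set* consists of $\ell$ pairs $(a,a)$;
- a *star set* is a union of $\ell$ stars $\{a\}\times A$ with $|A|=\rho$, where all $\ell+\ell\rho$ centres and leaves are distinct.

Call such a set *admissible* if it is a chain for every $\pi_i$. For a star set with $\rho=1$, we also require that $w(a),w(a')$ agree in the same number $z$ of positions for all $(a,a')\in E$. In that case put $\chi(E)=\ell\,2^{z+d/(2K)}$. In all other cases put $\chi(E)=\ell\,2^d$.

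Suppose $|E|$ divides $k$, and let $J\subseteq[s]$ have size at most one. Repeat each pair $(\phi_j(a),\phi_j(a'))$, for $(a,a')\in E$, exactly $k/|E|$ times. Let $G_j(E)$ be the value of $G$ for this sequence if $j\in J$, and the value of $G^*$ otherwise. Let $H_j$ be the entropy of the sequence.

**Lemma 9.** With high probability, for all such $k$ and $J$ and all admissible $E$,
$$W:=|E|\,m^{-2}2^{-d}\chi(E)^K\prod_{j=1}^sG_j(E)\lesssim2^{-d/4}.$$

*Proof.* By (7), a bound $W\lesssim m^{-1/5}$ is sufficient whenever we obtain it.

If $|E|<Q^{2d}$, Lemma 7(a) and (7) give $W\lesssim|E|^{r+1}2^{Kd}m^{-2}\le m^{-1}$. So assume $|E|\ge Q^{2d}$, which exceeds $\log M$.

We use Markov's inequality in the following form. Fix the kind of $E$ and the parameters $k,J,\ell,\rho$; there are at most $M^2$ choices. Suppose nonnegative variables $X_E$ satisfy $\sum_E\mathbb EX_E^{|E|}\le V^{|E|}$. Then, with probability at least $1-M^{-3}$, every $X_E$ is at most $M^{3/|E|}V=O(V)$. We apply this at most three times for each choice of parameters.

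*Star sets.* There are at most $\binom m\ell\binom m\rho^\ell$ candidates for $E$. Each is a chain for all the $\pi_i$ with probability $(\rho!^\ell/(\ell\rho)!)^K\le(e/\ell)^{K|E|}$. So the expected number of these chains is at most $O(V)^{|E|}$, where
$$V=(m/\ell)^{1/\rho}\,\frac{m}{\rho\,\ell^K}.$$

The $\phi_j$ are independent of one another and of the $\pi_i$. Apply the Markov bound to the indicator of being a chain, and to its product with $\prod_{j\ge16}G_j(E)$. For the latter use Lemma 7(c), conditioning on the symbols of the centres. Every admissible $E$ then satisfies
$$1\lesssim V,\qquad\prod_{j\ge16}G_j(E)\lesssim V.\tag{8}$$
When $\rho=1$, using (3) as well gives
$$\prod_{j\le15}\big(Q^{2d}e^{-H_j}\big)\prod_{j\ge16}G_j(E)\lesssim V=\frac{m^2}{\ell^{K+1}}.\tag{9}$$

If $\rho\ge2$, the first part of (8) gives $\ell\lesssim m^{2/K}\le m^{1/2}$. Bounding the first fifteen $G_j$ by Lemma 7(a), we obtain
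$$W\lesssim(\ell/m)^{1-1/\rho}\,2^{Kd}Q^{15d}\lesssim m^{-1/5}.$$

Now let $\rho=1$. At least fourteen indices $j\le15$ lie outside $J$. For fourteen of them, Lemma 7(b) and (P2) give
$$G_j(E)\lesssim\binom dz^24^zQ^{-8z/7}\cdot Q^{2d}e^{-H_j}.$$
For the remaining index, Lemma 7(b) with $\Lambda=2Q^d$ gives $G_j(E)\lesssim Q^{2d}e^{-H_j}$. Using (9) and $2^K=Q^{31/2}$,
$$W\lesssim2^{-d/2}\,2^{Kz}\binom dz^{28}4^{14z}Q^{-16z}
=2^{-d/2}\left[\binom dz\big(2Q^{-1/56}\big)^z\right]^{28}.$$
By the binomial theorem and (6), the right side is at most $2^{-d/4}$.

*Diagonal sets.* Let $S=\{j\ge16:j\notin J,\ q_j\le\ell\}$. For $j\in S$, Lemma 7(b) and (P1) give $G_j(E)\lesssim q_j^{6/7}e^{-H_j}$. There are at most $(em/\ell)^\ell$ candidates for $E$. By (3) and the Markov bound,
$$\prod_{j\in S}G_j(E)\lesssim\frac m\ell\prod_{j\in S}q_j^{-1/7}.$$

Use Lemma 7(a) for all other indices:

- Fewer than $\log m/(10\log\ell)$ indices have $q_j>\ell$. Each contributes $O(\ell)$, so together they contribute $O(m^{1/10})$.
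- An index $j\ge16$ in $J$ contributes $O(m^{1/160})$.
- The first fifteen indices contribute $O(Q^{15d})$.

Hence, by (7),
$$W\lesssim\ell^Km^{-4/5}\prod_{j\in S}q_j^{-1/7}.$$
If $\ell^K\le m^{1/2}$, we are done. Otherwise $S$ contains all but at most one of $K,\dots,s$. The choice of $s$ then gives $\prod_{j\in S}q_j^{1/7}=\Omega(m^K)$, and so $W\lesssim m^{-4/5}$. ∎

Fix $\pi_i$ and $\phi_j$ satisfying Lemma 9. The point data, the functions $\psi_\nu$ and the tie-breaking remain random.

### 5.3 Excluding large twin families

Delete every point that shares its whole vector $(u_1,\dots,u_s)$ with another point. Since $n/M^s\to0$, with high probability at least $n/2$ points remain. We show that with high probability they contain no twin family of size $\lceil M^{6/5}\rceil$. All probabilities below refer to the original $n$ points.

There are at most $n^{2k}/k!$ families of $k$ disjoint ordered pairs, and $n^2\lesssim k^{r+1}M^{2\varepsilon}$. Also $2^{-d/4}\lesssim M^{-3\varepsilon}$. So a class of twin families is absent with high probability, for all $k$ in our range, if a given family belongs to it with probability at most
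$$(\gamma k^{-r})^k,\qquad\text{where }\gamma\lesssim2^{-d/4}.\tag{10}$$
Summing over $e^{O(k)}$ subclasses preserves this condition.

**Step 1: repeats are rare.** List the pairs of a family by the labels of their first points. Call a pair a *repeat* if, for some two-element set $D\subseteq[s]$, one of its points has the same $u_D$ as an earlier point on the same side.

Suppose a twin family has at least $k/2$ repeats. Then one side accounts for at least $k/4$ of them. For a given side, this has probability at most $2^k(s^2k/M^2)^{k/4}$.

Condition on that side and on the $\psi_\nu$. A point on the other side has a vector of $r$ sorting keys, which we record as ranks before tie-breaking. This vector lies in a product set of size $M^sB_{\omega+1}$, and takes each value with probability at most $M^{-s}$. Comparing with independent uniform keys, all $r$ orders give chains with probability at most $B_{\omega+1}^k/k!^r$.

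Thus (10) holds with $\gamma\lesssim M^{1/100-1/5}$. We may assume that every twin family with $k$ in our range has fewer than $k/2$ repeats.

**Step 2: separated families.** Suppose the remaining points contain a twin family of size $\lceil M^{6/5}\rceil$. Keep a constant fraction of its pairs that have the same set
$$J=\{j:u_j=u'_j\},$$
where primes refer to the second point of a pair. By the deletion, $J\ne[s]$.

For each two-element set $D\not\subseteq J$, colour $[M]^D$ red or blue at random, and keep the pairs with $u_D$ red and $u'_D$ blue. Some choice of colourings keeps a constant fraction. Then discard the repeats.

We obtain a twin family of size $\Omega(M^{6/5})$ that is *$J$-separated*. By this we mean that every pair has equality set $J$, and that points in different pairs have different $u_D$ for every two-element set $D$.

Given point data that are $J$-separated, the symbols $\psi_\nu(u_{J_\nu})$ are independent and uniform, with one exception: the two points of a pair get the same symbol when $J_\nu\subseteq J$. To bound the probability of a $J$-separated twin family, we may therefore generate the symbols by this rule, independently of the point data. We then drop all conditions on the $u$'s except that $u_j\ne u_j'$ for $j\notin J$.

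In this model the $r$ orders are independent, given the values of $a$ and $y$. Moreover, any final run of symbols in a sorting key with $J_\nu\not\subseteq J$ merely breaks ties uniformly, so it can be omitted.

**Step 3: the case $|J|\ge2$.** Write $J=J_\nu$. No later set in the list is contained in $J$, so all symbols with index greater than $\nu$ can be omitted. Condition on the values of $a$ and $y$ and on the symbols with index less than $\nu$.

In symbol order $j(\nu)$, the two points of each pair have different values of $u_{j(\nu)}$. They have the same last symbol, which is uniform in $[b_\nu]$. There are at most $B_\nu^2$ pairs of values for the earlier symbols. By (P1), Lemma 7(b) applies with $\Lambda\lesssim B_\nu^2b_\nu^{3/7}$. Averaging over the last symbols by (3), this order contributes a factor $\lesssim B_\nu^4b_\nu^{-1/7}$ to $\gamma$.

By Lemmas 4 and 7(a), all the other orders together contribute $O(B_\nu)$. Hence
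$$\gamma\lesssim B_\nu^5b_\nu^{-1/7}=B_\nu^{-1}\le2^{-d/4},$$
and (10) holds.

**Step 4: the case $|J|\le1$.** We first pass to a subfamily whose set $E$ of pairs $(a,a')$ is admissible, with each element used equally often.

Keeping at least half of the pairs, assume that $a=a'$ always or that $a\ne a'$ always. In the second case, make three further reductions:

1. Use a random bipartition of $[m]$ to make the values on the two sides disjoint.
2. Fix the number $z$ of agreements between $w(a)$ and $w(a')$.
3. Split the chain $E$, and swap the sides if necessary, so that its second entries are distinct. Now $E$ is a union of disjoint stars.

In both cases, dyadic pigeonholing and trimming make the multiplicities of all elements of $E$ equal. In the second case, repeat this to make all star sizes equal. The total loss is a factor $O(\log^3M)$. So the size $k$ stays in our range, and the family is still $J$-separated.

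We bound the probability of such a family in the model of Step 2, where now all the $\psi$-symbols can be omitted. Fix $E$ and the set $Y$ of pairs $((a,y),(a',y'))$ that occur. There are at most $2^{(m2^d)^2}\le2^k$ choices.

Above each element of $E$, the pairs $(y,y')$ form a chain. Hence $|Y|\le2^{d+1}|E|$. The probability that all $k$ pairs land in $Y$ is therefore at most
$$\big(2|E|\,m^{-2}2^{-d}\big)^k.$$

Viewed as a bipartite graph, $Y$ has matching number at most $\chi(E)$. For star sets with $\rho=1$ this follows from Lemma 8. In the other cases, $Y$ has at most $\ell2^d$ first entries.

By König's theorem, $Y$ has a vertex cover of size at most $\chi(E)$. Assign each edge of $Y$ to a covering vertex. Given that vertex, one endpoint is constant. So under any distribution on $Y$, the mutual information of the endpoints is at most $\log\chi(E)$.

Now condition on values of $a$ and $y$ that realise $Y$ and use the elements of $E$ equally often. By Lemma 4, each sign order gives a chain with probability at most $(e^2\chi(E)/k)^k$. Symbol order $j$ contributes $(G_j(E)/k)^k$. Multiplying, we obtain $\gamma=O(\max_EW)$, and Lemma 9 gives (10).

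**Conclusion.** For every large $M$ there is an ordered $r$-matching with at least $\frac12\lfloor M^{3(r+1)/5+\varepsilon}\rfloor$ edges and no twins of size $\lceil M^{6/5}\rceil$. The function $t^{(r)}$ is nondecreasing, and
$$\frac{6/5}{3(r+1)/5+\varepsilon}<\frac2{r+1}.$$
This proves Theorem 2. ∎
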